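\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jD}{\langle D\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Yajima-Oikawa-Newell model and its periodic and solitary waves as a multiscale limit of coupled derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yajima-Oikawa-Newell (YON) model is an integrable long wave-short wave system with two coupling constants, $\alpha$ and $\beta$. Its periodic and solitary waves have been studied without a known physical equation from which the model follows. We show that, for every $\alpha\neq0$ and every $\beta$, it is a multiscale limit of the integrable two-component derivative nonlinear Schr\"odinger equation. This includes Newell's model with either sign.

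Every travelling wave of the YON model with non-zero velocity is reproduced, exactly and for all times, by a solution of the larger system. We also give explicit formulae which cover the general quartic profile equation. For arbitrary regular solutions we prove an error estimate on the whole long time scale, in Sobolev spaces if $\alpha<0$ and in spaces of analytic functions if $\alpha>0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A model equation for nonlinear waves draws its physical meaning from the larger system that it approximates. The usual link between the two is the multiscale method, in which amplitudes and coordinates are rescaled by powers of a small parameter $\eps$. This method tends to map integrable equations into integrable equations \cite{ZK,Calogero}. It is therefore natural to ask, of a model found by algebraic means, whether it lies at the end of such a reduction.

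Long and short waves interact resonantly when their group velocities coincide \cite{Benney}. The two classical integrable descriptions of this process are due to Yajima and Oikawa (YO) \cite{YO} and to Newell \cite{Newell}. Both are contained in the YON system of Caso-Huerta, Degasperis, Lombardo and Sommacal \cite{CDLS},
\begin{equation}\label{YON}
iS_t+S_{xx}+\left(i\alpha L_x+\alpha^2L^2-\beta L-2\alpha|S|^2\right)S=0\,,\qquad L_t=2(|S|^2)_x\,,
\end{equation}
where $S$ is complex and $L$, $\alpha$, $\beta$ are real. The YO system is the case $\alpha=0$, $\beta=1$. Newell's system is, up to the sign of $L$, the case $\alpha=\pm1$, $\beta=0$.

Periodic and solitary waves of \eqref{YON} were constructed in \cite{source}. There the travelling wave problem is reduced to
\begin{equation}\label{quartic}
y'^2=\Pi(y)\,,\qquad \Pi(y)=-y^4+\mu_2y^2+\mu_1y+\mu_0\,,
\end{equation}
and elliptic and hyperbolic solutions are given for $\mu_1=0$, together with two algebraic solitary waves. The same paper points out a gap. The YO system has several multiscale derivations \cite{Calogero,CDJ}, but none was known for Newell's system or for the full YON system, whether from an integrable equation or from a physical one. Much is known about the model itself: a Miura map to the unreduced YO system \cite{Liu}, multi-soliton and breather solutions \cite{LingLiu,CFMO,KSL} and, recently, long-time asymptotics \cite{WangYang}. To our knowledge, however, the question of its origin has remained open.

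We answer it by means of the coupled derivative nonlinear Schr\"odinger (DNLS) equations
\begin{equation}\label{DNLS}
i\bq_\tau+\bq_{\xi\xi}+i\big(\langle\bq,\bq\rangle\,\bq\big)_\xi=0\,,\qquad
\langle \mathbf v,\mathbf w\rangle=\mathrm v_1^*\mathrm w_1+\sigma\, \mathrm v_2^*\mathrm w_2\,,\qquad\sigma=\pm1\,,
\end{equation}
for $\bq(\xi,\tau)\in\mathbb C^2$. This vector form of the Kaup-Newell equation \cite{KN} is integrable \cite{MD,Fordy}. For any real $g$, the function $\psi=\bq(\xi-2g\tau,\tau)e^{i(g\xi-g^2\tau)}$ satisfies the same equation with the additional Kerr term $g\langle\psi,\psi\rangle\psi$. In this form, with $\sigma=1$, it is a standard model for two polarisations of short optical pulses with self-steepening \cite{HW}.

Let $\alpha\neq0$ and set
\begin{equation}\label{scaling}
\sigma=-\sgn\alpha\,,\qquad x=\eps(\xi-\tau)\,,\qquad t=\eps^2\tau\,.
\end{equation}
We show that the long wave is the modulation of the intensity of $\bq$, and that the short wave is the Wronskian of its two components:
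\begin{subequations}\label{main}
\begin{align}
\langle\bq,\bq\rangle&=1+\eps\left(\frac\beta\alpha-2\alpha L\right)+O(\eps^2)\,,\label{mainI}\\
\mathrm q_1\partial_\xi \mathrm q_2-\mathrm q_2\partial_\xi \mathrm q_1&=\eps\sqrt{2|\alpha|}\;S\,e^{i\Theta}+O(\eps^2)\,.\label{mainW}
\end{align}
\end{subequations}
The real phase $\Theta$ is determined, up to a constant, by
\begin{equation}\label{Theta}
\Theta_x=3\alpha L-\frac{3\beta}{2\alpha}\,,\qquad \Theta_t=6\alpha|S|^2+\frac{\beta^2}{4\alpha^2}\,.
\end{equation}
These two equations are compatible because of the second equation in \eqref{YON}.

Several ingredients come from earlier work. The limit passes through the generalised Heisenberg equation of Gerdjikov, Mikhailov and Valchev (GMV) \cite{GMV,YV}. The step from there to \eqref{YON} is a moving frame transformation in the manner of Hasimoto \cite{Hasimoto}, followed by the gauge transformation of \cite{Newell,CDLS}. Gauge equivalences of this type are known \cite{YV,Myrz}, and we claim no novelty for that step. The error analysis belongs to the theory of singular limits \cite{KM}, and is closest in spirit to the derivations of Korteweg-de Vries equations in \cite{CR,GR}. We handle analytic norms with a decreasing radius, as in \cite{LO}. What is new here is the connection between \eqref{DNLS} and \eqref{YON}, its exactness on travelling waves, and the error estimate.

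In the next section we carry out the reduction. In Section \ref{sec:waves} we show that the travelling waves of \eqref{YON}, in particular all those of \cite{source}, give exact solutions of \eqref{DNLS} (Theorem \ref{th:waves}). In Section \ref{sec:validity} we prove \eqref{main} for general solutions on times of order $\eps^{-2}$ (Theorem \ref{th:error}). Two estimates are deferred to Appendix \ref{app}.

\section{Multiscale derivation of the YON model}\label{sec:derivation}

Linearising \eqref{DNLS} around the constant solution $\bq=(1,0)^T$ gives the dispersion laws
\[
\omega=2k\pm k\sqrt{1+k^2}\quad\text{(first component)}\,,\qquad \omega=k+k^2\quad\text{(second component)}\,.
\]
The long waves of the first component have velocities $3$ and $1$. The slower one matches the group velocity of the second component at $k=0$, and this resonance suggests the variables \eqref{scaling}. Writing $\bq(\xi,\tau)=q(x,t)$, we obtain without approximation
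\begin{equation}\label{scaled}
q_t=iq_{xx}-(p\,q)_x\,,\qquad \rho:=\langle q,q\rangle=1+\eps p\,.
\end{equation}
We keep $p$ of order one, but we do not require $q$ to stay close to $(1,0)^T$. Thus the intensity is almost constant, while the polarisation may turn by a finite amount over the long scale.

\subsection{Invariant variables}

Suppose that $\rho>0$ and let $q^\perp=(-\sigma q_2^*,q_1^*)^T$. Then $\langle q,q^\perp\rangle=0$, $\det(q,q^\perp)=\rho$ and $(q^\perp)^\perp=-\sigma q$. We decompose
\begin{equation}\label{frame}
q_x=Aq+Bq^\perp\,,\qquad A=a+iu=\frac{\langle q,q_x\rangle}{\rho}\,,\qquad B=\frac{q_1q_{2x}-q_2q_{1x}}{\rho}\,,
\end{equation}
with $u$ real and $a=\rho_x/(2\rho)$. Since $q^\perp_x=A^*q^\perp-\sigma B^*q$, the first equation in \eqref{scaled} reads $q_t=A_1q+B_1q^\perp$, where
\begin{equation}\label{A1B1}
A_1=i\left(A_x+A^2-\sigma|B|^2\right)-p_x-pA\,,\qquad B_1=iB_x+(2ia-p)B\,.
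\end{equation}
The matrix $\Phi=(q,q^\perp)$ therefore satisfies
\begin{equation}\label{Phi}
\Phi_x=\Phi\begin{pmatrix}A&-\sigma B^*\\ B&A^*\end{pmatrix},\qquad
\Phi_t=\Phi\begin{pmatrix}A_1&-\sigma B_1^*\\ B_1&A_1^*\end{pmatrix}.
\end{equation}
The evolution of $\det\Phi$ and the compatibility conditions of \eqref{Phi} are
\begin{equation}\label{compat}
\rho_t=2\rho\re A_1\,,\qquad A_t=A_{1x}-2i\sigma\im(B^*B_1)\,,\qquad B_t=B_{1x}+2iB\im A_1-2iuB_1\,.
\end{equation}
For $\eps>0$ we introduce $\eta$ by
\begin{equation}\label{eta}
\rho=e^{\eps\eta}\,,\qquad\text{so that}\qquad p=\frac{e^{\eps\eta}-1}{\eps}\,,\qquad p_x=\rho\,\eta_x\,,\qquad a=\frac\eps2\,\eta_x\,.
\end{equation}
Then \eqref{compat} becomes the closed system
\begin{subequations}\label{red}
\begin{align}
\eta_t&=-\frac2\eps(u+\eta)_x-(2u+3p)\eta_x\,,\label{red1}\\
u_t&=a_{xx}+2aa_x-(2u+p)u_x-\rho u\eta_x-4\sigma\re(B^*B_x)-4\sigma a|B|^2\,,\label{red2}\\
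B_t&=iB_{xx}+(2ia+2u-p)B_x+(4ia_x-\rho\eta_x)B+\left[4au+2i(a^2-u^2-\sigma|B|^2)\right]B\,,\label{red3}\\
a_t&=-(u+\eta)_{xx}-(2u+3p)a_x-a(2u_x+3\rho\eta_x)\,.\label{red4}
\end{align}
\end{subequations}
The last equation is $\eps/2$ times the derivative of the first.

\subsection{The limit system}

At $\eps=0$ the second equation in \eqref{scaled} is the constraint $\rho=1$, and $p$ acts as a Lagrange multiplier. Now $a=0$, and $\re A_1=-(u+p)_x$ must vanish. Up to a time-dependent translation, $p=-u$, so that
\begin{equation}\label{GMV}
q_t=iq_{xx}+(uq)_x\,,\qquad\langle q,q\rangle=1\,,\qquad u=\im\langle q,q_x\rangle\,.
\end{equation}
This is the GMV equation. Here $A=iu$ and $A_1=-i\sigma|B|^2$, and \eqref{compat} reduces to
\begin{equation}\label{limit}
u_t=-2\sigma(|B|^2)_x\,,\qquad B_t=iB_{xx}+3uB_x+u_xB-2i\left(u^2+\sigma|B|^2\right)B\,.
\end{equation}
Put $B=\hat Se^{i\Theta}$, with $\Theta_x=\frac32u$ and $\Theta_t=-3\sigma|B|^2+\beta^2/(4\alpha^2)$. The first derivative of $\hat S$ drops out and we find
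\[
i\hat S_t+\hat S_{xx}+\left(\frac i2u_x+\frac{u^2}4-\frac{\beta^2}{4\alpha^2}+\sigma|\hat S|^2\right)\hat S=0\,.
\]
With $\sigma=-\sgn\alpha$, the substitution
\begin{equation}\label{dict}
u=2\alpha L-\frac\beta\alpha\,,\qquad B=\sqrt{2|\alpha|}\;S\,e^{i\Theta}
\end{equation}
therefore turns \eqref{limit} into the YON system \eqref{YON}, and conversely. The phase is the one in \eqref{Theta}.

No information is lost in passing to the invariant variables. Let $\mathsf{SU}_\sigma$ be the group of matrices $(v,v^\perp)$ with $\langle v,v\rangle=1$. It is $SU(2)$ for $\sigma=1$ and $SU(1,1)$ for $\sigma=-1$, and it preserves $\langle\cdot,\cdot\rangle$.

\begin{proposition}\label{prop:frame}
Every classical solution of \eqref{red}, \eqref{eta} comes, through \eqref{frame}, from a solution $q$ of \eqref{scaled}. Every classical solution of \eqref{limit} comes from a solution $q$ of \eqref{GMV}. In both cases $q$ is unique up to multiplication by a constant matrix in $\mathsf{SU}_\sigma$.
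\end{proposition}

\begin{proof}
Define $A_1$, $B_1$ by \eqref{A1B1}. By \eqref{compat} the linear system \eqref{Phi} is compatible. Matrices of the form $(v,v^\perp)$ form a real algebra, which contains the coefficients of \eqref{Phi}. Hence $\Phi=(q,q^\perp)$ everywhere if this is so at one point. The functions $\det\Phi$ and $\rho$ have the same logarithmic derivatives, $2a$ and $2\re A_1$, so they agree everywhere if they agree at that point. The first columns of \eqref{Phi} then give the equation for $q$. Two such frames differ by a constant left factor of the form $(v,v^\perp)$ with unit determinant.
\end{proof}

\section{Periodic and solitary waves}\label{sec:waves}

As in \cite{source}, a travelling wave of \eqref{YON} is a smooth solution of the form
\begin{equation}\label{TW}
S=S_0(z)e^{-i\omega t}\,,\qquad L=L_0(z)\,,\qquad z=x-Vt\,,\qquad V\neq0\,,
\end{equation}
with $\omega$ and $V$ real. We impose no condition at infinity.

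\subsection{Travelling waves: exact correspondence}

For a given $p$, the first equation in \eqref{scaled} is linear in $q$ and does not contain $\eps$. If $q$ solves it, so does $\mathsf Gq$ for any constant matrix $\mathsf G$. For travelling waves one can choose $\mathsf G$ so that the second equation holds as well.

\begin{theorem}\label{th:waves}
Let $\alpha\neq0$ and let $(S,L)$ be any travelling wave \eqref{TW} of the YON system. Let $q$ be a corresponding solution of \eqref{GMV}. There is a constant matrix $\mathsf H$ such that, for all sufficiently small $\eps>0$,
\[
\bq(\xi,\tau)=\mathsf G\,q\big(\eps(\xi-\tau),\eps^2\tau\big)\,,\qquad \mathsf G=(\mathbf 1+\eps\mathsf H)^{1/2}\,,
\]
is an exact solution of \eqref{DNLS}. For all $\xi$ and $\tau$ it satisfies
\begin{equation}\label{exact}
\langle\bq,\bq\rangle=1+\eps\left(\frac\beta\alpha-2\alpha L\right),\qquad
\mathrm q_1\partial_\xi \mathrm q_2-\mathrm q_2\partial_\xi \mathrm q_1=\eps\,(\det\mathsf G)\sqrt{2|\alpha|}\;Se^{i\Theta}\,,
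\end{equation}
where $\det\mathsf G=1+O(\eps)$ is a positive constant.
\end{theorem}

\begin{proof}
The second equation in \eqref{YON} shows that $VL+2|S|^2$ is constant. By \eqref{Theta}, $\Theta_t+V\Theta_x$ is constant too. Hence $u=u(z)$ and $B=B_0(z)e^{-i\nu t}$ for some real $\nu$, and $\gamma=\sigma|B|^2-\frac12Vu$ is constant.

For each real $h$, the function $e^{i\nu h/2}q(x+Vh,t+h)$ solves \eqref{GMV} and has the same invariants $u$, $B$ as $q$. By Proposition \ref{prop:frame} it equals $\mathsf g(h)q(x,t)$ with $\mathsf g(h)\in\mathsf{SU}_\sigma$, and $\mathsf g(h)$ is smooth in $h$ because the frame is. Differentiating at $h=0$ gives
\[
q_t+Vq_x+\tfrac i2\nu q=\Omega q\,,
\]
where the constant matrix $\Omega=\mathsf g'(0)$ is skew-adjoint for $\langle\cdot,\cdot\rangle$. It follows that
\[
\langle q,i\Omega q\rangle=i(A_1+VA)-\frac\nu2=\sigma|B|^2-Vu-\frac\nu2=\gamma-\frac\nu2-\frac V2u\,.
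\]
Thus the self-adjoint matrix
\[
\mathsf H=\frac2V\left(i\Omega+\Big(\frac\nu2-\gamma\Big)\mathbf 1\right)
\]
satisfies $\langle q,\mathsf Hq\rangle=-u$. For small $\eps$, define $\mathsf G$ by the binomial series. It is self-adjoint, so its determinant is real, and
\[
\langle\mathsf Gq,\mathsf Gq\rangle=\langle q,(\mathbf 1+\eps\mathsf H)q\rangle=1-\eps u\,.
\]
Therefore $\mathsf Gq$ solves both equations in \eqref{scaled} with $p=-u$. Its Wronskian in $x$ is $(\det\mathsf G)B$, and \eqref{exact} follows from \eqref{dict}.
\end{proof}

The theorem applies to the cnoidal and dnoidal waves, the bright and dark solitons and the algebraic waves of \cite{source}, and equally to waves with $\mu_1\neq0$. Since $\mathsf G$ commutes with $\Omega$, the solution $\bq$ is itself a travelling wave, up to a linear flow in $\mathbb C^2$. For $\sigma=-1$ the form $\langle\cdot,\cdot\rangle$ is indefinite, so $\bq$ need not be bounded even when the two quantities in \eqref{exact} are.

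\subsection{Travelling waves: explicit formulae}

Let $y(z)$ be a non-constant bounded real solution of \eqref{quartic}, with $y''=\frac12\Pi'(y)$ and arbitrary $\mu_0$, $\mu_1$, $\mu_2$. Choose two distinct real numbers $e_1$, $e_2$ outside the range of $y$, with $\Pi(e_j)\leq0$, and let $\omega_j$ be a root of
\begin{equation}\label{curve}
\left(\omega_j+\frac{\mu_2}4\right)^2-e_j^2\,\omega_j+\frac{\mu_1e_j+\mu_0}4=0\,.
\end{equation}
The discriminant of this quadratic is $-\Pi(e_j)$, so $\omega_j$ is real. Define
\[
V=\frac{\omega_1-\omega_2}{e_2-e_1}\,,\qquad n_1=\frac{1+\eps(V+2e_2)}{e_2-e_1}\,,\qquad n_2=-\frac{1+\eps(V+2e_1)}{e_2-e_1}\,.
\]

\begin{proposition}\label{prop:explicit}
Let $\eps\geq0$, and suppose that $n_1(y-e_1)>0$ and $\sigma n_2(y-e_2)>0$. Then, with $z=x-Vt$,
\begin{equation}\label{qj}
q_j=\sqrt{|n_j(y-e_j)|}\;\exp\left\{i\int^z\left(\frac{y^2/2-\omega_j-\mu_2/4}{y-e_j}-2y\right)dz-i\omega_jt\right\},\qquad j=1,2\,,
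\end{equation}
solves \eqref{scaled} with $p=V+2y$. For $\eps=0$ it solves \eqref{GMV}, and gives the YON solution
\[
L=\frac{\beta-\alpha V-2\alpha y}{2\alpha^2}\,,\qquad S=\frac{q_1q_{2x}-q_2q_{1x}}{\sqrt{2|\alpha|}}\,e^{-i\Theta}\,.
\]
\end{proposition}

\begin{proof}
For $p=V+2y$, the function $Q(z)e^{-i\omega t}$ solves the linear equation in \eqref{scaled} if and only if
\begin{equation}\label{Qeq}
(Q'+2iyQ)'+\omega Q=0\,.
\end{equation}
Drop the index $j$ and set $X=\frac12y'+i\left(\frac12y^2-\omega-\frac14\mu_2\right)$. The profile in \eqref{qj} satisfies $Q'+2iyQ=XQ/(y-e)$. Since $y'=X+X^*$, equation \eqref{Qeq} becomes
\[
(y-e)\left[X'-2iyX+\omega(y-e)\right]=|X|^2\,.
\]
From \eqref{quartic} we obtain
\[
X'-2iyX=\frac{\mu_1}4-2\omega y\,,\qquad |X|^2=-\omega y^2+\frac{\mu_1y+\mu_0}4+\left(\omega+\frac{\mu_2}4\right)^2 .
\]
The terms containing $y$ cancel, and what remains is \eqref{curve}. Next,
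\[
\langle q,q\rangle=n_1(y-e_1)+n_2(y-e_2)=1+\eps(V+2y)\,.
\]
Finally, at $\eps=0$ we have $n_2=-n_1$, and $\im\langle q,q_x\rangle=-n_1(\omega_1-\omega_2)-2y=-p$.
\end{proof}

For small $\eps$, the sign conditions say that $e_1$ and $e_2$ lie on opposite sides of the range of $y$ if $\sigma=1$, and that $e_2$ lies between $e_1$ and this range if $\sigma=-1$. Both can always be arranged, because $\Pi(e)<0$ for large $|e|$. Our $y$ is the function called $u$ in \cite{source}.

\subsection{Travelling waves: the bright soliton}

The bright soliton of \cite{source} has $y=k\sech kz$ and $V=\beta/\alpha$; we take $k>0$ and $\beta>0$. Put
\[
d=V^2+\frac{k^2}4\,,\qquad\theta=2\arctan\left(\tanh\frac{kz}2\right).
\]
The choice $(e_1,\omega_1)=(-d/V,V^2)$, $(e_2,\omega_2)=(0,-k^2/4)$ leads to
\begin{subequations}
\begin{align}
q_1&=\sqrt{\frac{1+\eps V}d}\left(Ve^{-i\theta}+\frac k2e^{-2i\theta}\right)e^{-iVx}\,,\\
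q_2&=\sqrt{\sigma\left(2\eps-\frac{V(1+\eps V)}d\right)k\sech kz}\;\;e^{-3i\theta/2+ik^2t/4}\,.
\end{align}
\end{subequations}
These functions can also be checked directly in \eqref{Qeq}, using $\theta'=y=k\cos\theta$. At $\eps=0$ they give $|S|^2=\beta k\sech(kz)/(2\alpha^2)$ and $L=-k\sech(kz)/\alpha$, in agreement with \cite{source}. The bright YON soliton is thus the image of a soliton of \eqref{DNLS} in which a localised component rides on a plane wave background in the other component.

\section{Validity of the YON approximation}\label{sec:validity}

We now turn to arbitrary solutions. We work either on the line or with period $\ell$. In the second case the real fields are periodic and $B(x+\ell)=e^{i\vartheta}B(x)$ for a fixed $\vartheta$, as happens for the periodic waves above. Let $D=-i\partial_x$ and $\jD=(1+D^2)^{1/2}$. We denote by $\cG^{s,r}$ the Hilbert space with norm
\[
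\|f\|_{s,r}=\big\|\jD^se^{r\jD}f\big\|_{L^2}\,.
\]
For $r=0$ this is the Sobolev space $H^s$. For $r>0$ its elements are analytic in the strip $|\im x|<r$. For $s>1/2$ it is a Banach algebra, uniformly in $r\geq0$.

Given a solution $(S,L)$ of \eqref{YON}, let $(u^0,B^0)$ be the solution \eqref{dict} of \eqref{limit}. We measure its distance from a solution of \eqref{red} by
\[
\mathcal D_r=\|\eta+u^0\|_{s,r}+\|u-u^0\|_{s,r}+\|B-B^0\|_{s,r}+\|\eps\eta_x\|_{s,r}\,.
\]

\begin{theorem}\label{th:error}
Let $\alpha\neq0$, $\beta\in\mathbb R$, $s\geq4$ and $r_0\geq0$, with $r_0>0$ if $\alpha>0$. Let $(S,L)$ solve the YON system on $[0,T]$, with $L,B^0\in C([0,T];\cG^{s+3,r_0})$. For every $C_0>0$ there are positive constants $\eps_0$, $K$, $C_1$ with the following property. If $0<\eps\leq\eps_0$ and the initial data for \eqref{red} satisfy $\mathcal D_{r_0}\leq C_0\eps$, then \eqref{red} has a solution on $[0,T]$ with these data such that
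\begin{equation}\label{bound}
\mathcal D_{r(t)}(t)\leq C_1\eps\,,\qquad r(t)=r_0e^{-Kt}\,,\qquad 0\leq t\leq T\,.
\end{equation}
It is the only solution with these data obeying this bound. The corresponding solutions $\bq$ of \eqref{DNLS} exist for $0\leq\tau\leq T/\eps^2$ and satisfy \eqref{main}, uniformly in $\xi$ and $\tau$.
\end{theorem}

Neither $T$ nor the size of $(S,L)$ is restricted. The hypothesis on $B^0$ is equivalent to the same hypothesis on $S$. Indeed, $\Theta_x$ is a constant plus a multiple of $L$, and the norm of $\cG^{s+3,r_0}$ is equivalent to the sum of the $H^{s+3}$ norms on the lines $\im x=\pm r_0$, where $e^{\pm i\Theta}$ is bounded. The proof occupies the next three subsections.

\subsection{The equation for the error}

Write \eqref{red} for $U=(\eta,u,B,a)$ as
\[
U_t=\Lambda U+\cA(U)U_x+\cN(U)\,,\qquad
\Lambda U=\left(-\frac2\eps(u+\eta)_x\,,\ a_{xx}\,,\ iB_{xx}\,,\ -(u+\eta)_{xx}\right).
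\]
The entries of the real-linear map $\cA$ and of $\cN$ are polynomials in $u$, $a$, $B$, $B^*$, $\eps$ and $p=\sum_{n\geq1}\eps^{n-1}\eta^n/n!$. They are therefore bounded and Lipschitz on bounded subsets of the algebra $\mathbb C+\cG^{s,r}$, uniformly for $\eps\leq1$ and $r\leq r_0$.

We take as approximate solution $\tilde U=(\tilde\eta,u^0,B^0,\frac\eps2\tilde\eta_x)$, where
\[
\tilde\eta=-u^0+\eps\varphi\,,\qquad\varphi=-\sigma|B^0|^2-\frac14\left((u^0)^2-\frac{\beta^2}{\alpha^2}\right)\in\cG^{s+3,r_0}\,.
\]
For $\tilde U$ we have $p=-u^0+O(\eps)$, $\rho=1+O(\eps)$ and $a=O(\eps)$. Hence \eqref{red2} and \eqref{red3} reduce to \eqref{limit}, up to terms that are $O(\eps)$ in $\cG^{s,r_0}$. In \eqref{red1} the terms of order $\eps^{-1}$ cancel, and those of order one are
\[
-u^0_t+2\varphi_x+u^0u^0_x=0\,.
\]
The rest is $O(\eps)$ in $\cG^{s+1,r_0}$, which also takes care of \eqref{red4}. So the residual $R=\Lambda\tilde U+\cA(\tilde U)\tilde U_x+\cN(\tilde U)-\tilde U_t$ satisfies $\|R\|_{s,r_0}\leq C\eps$.

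We add a viscosity $0<\delta\leq1$ to the equation for the error $\Delta=U-\tilde U$:
\begin{equation}\label{err}
\Delta_t=\Lambda\Delta+\cA(U)\Delta_x+F+\delta\Delta_{xx}\,,\qquad
F=\big(\cA(U)-\cA(\tilde U)\big)\tilde U_x+\cN(U)-\cN(\tilde U)+R\,.
\end{equation}
We solve it in the closed subspace of vectors $(h,v,b,w)$ with $w=\frac\eps2h_x$. The right-hand side respects this relation. On this subspace $\Lambda$ generates a group, which commutes with Fourier multipliers and preserves the positive form
\begin{equation}\label{E0}
\int\left(w^2+v^2+vh+\tfrac12h^2+|b|^2\right)dx\,.
\end{equation}
The nonlinear terms lose one derivative, and the heat semigroup regains it with the integrable factor $(\delta t)^{-1/2}$. The contraction principle thus gives a local solution in $C_t\cG^{s,r}\cap L^2_t\cG^{s+1,r}$, whose existence time depends only on $\eps$, $\delta$ and a bound on the norm. This regularity justifies the energy identities below.

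Let $r=r(t)$ be as in \eqref{bound}, with $K$ still to be chosen. We consider an interval on which $\|\Delta\|_{s,r}\leq1$. From now on $C$ and $c$ are positive constants independent of $\eps$, $\delta$ and $K$. On this interval:
\begin{itemize}
\item $U$, $U_x$ and $U_{xx}$ are bounded, since $s\geq3$;
\item $\eps\eta_t$, $u_t$ and $B_t$ are bounded, by \eqref{red} and \eqref{err};
\item $\|F\|_{s,r}\leq C(\|\Delta\|_{s,r}+\eps)$.
\end{itemize}
Set $M=\jD^se^{r\jD}$ and $Y=M\Delta=(h,v,b,w)$, so that again $w=\frac\eps2h_x$. Then
\begin{equation}\label{Yeq}
Y_t=\Lambda Y+\cA(U)Y_x-\left(Kr\jD+\delta D^2\right)Y+[M,\cA(U)]\Delta_x+MF\,.
\end{equation}

\subsection{The energy}

The operator $\cA(U)\partial_x$ is not skew-symmetric for the form \eqref{E0}, and $\Lambda$ contains $\eps^{-1}$. Both difficulties are dealt with by the modified energy
\begin{equation}\label{E}
\cE=\int\rho\left[w^2+v^2+\rho vh+\tfrac12\rho(\rho+\eps u)h^2+|Z|^2\right]dx\,,\qquad Z=b+B\Gamma\,,
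\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma=\eps\kappa_1h+i\kappa_2Nv+\eps\kappa_3(v-iw)\,,\qquad N=-\partial_x\jD^{-2}\,,
\end{equation}
and
\begin{equation}\label{kappa}
\kappa_1=\sigma-\tfrac12\,,\qquad\kappa_2=-2\sigma-1\,,\qquad\kappa_3=2\sigma-2\,.
\end{equation}
The operator $N$ is a regularised antiderivative: $\partial_xN=1-\jD^{-2}$. Note that $\kappa_3=0$ when $\alpha<0$.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the real inner product and the norm of $L^2$, and let $\|\cdot\|_{1/2}$ be the norm of $H^{1/2}$. For small $\eps$ the integrand in \eqref{E} is positive definite in $(h,v,w,Z)$, and $\|\Gamma\|\leq C\|(h,v,w)\|$. Hence
\[
c\|Y\|^2\leq\cE\leq C\|Y\|^2\,.
\]
Write $\cE=(\cP Y,Y)$ with $\cP$ symmetric. Then $\cP=\cP_0+\eps\cP_1+\cP_2$, where $\cP_0$ is the constant positive matrix of \eqref{E0} and $\cP_1$ is multiplication by a matrix bounded in $W^{1,\infty}$. The operator $\cP_2$ collects the terms containing $N$ and is bounded from $L^2$ to $H^1$. Consequently $\cP$ is bounded on $L^2$ and on $H^{1/2}$, and for small $\eps$
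\begin{equation}\label{Garding}
(\cP Y,\jD Y)\geq c\|Y\|_{1/2}^2-C\|Y\|^2\,,\qquad(\cP Y,D^2Y)\geq-C\|Y\|^2\,.
\end{equation}
Moreover $\cP_t$ is bounded on $L^2$, because $\rho_t$, $u_t$ and $B_t$ are bounded.

The following two estimates are proved in Appendix \ref{app}. The second one is the heart of the argument.

\begin{lemma}\label{lem:comm}
For $s\geq3$, $0\leq r\leq r_0$ and all functions $g$, $f$, $\phi$,
\[
\big|([M,g]f_x,\phi)\big|\leq C\|g\|_{s,r}\left(\|Mf\|\,\|\phi\|+r\|Mf\|_{1/2}\|\phi\|_{1/2}\right).
\]
\end{lemma}

\begin{lemma}\label{lem:key}
Under the above bounds on $U$, every $Y=(h,v,b,w)\in H^1$ with $w=\frac\eps2h_x$ satisfies
\[
\big|(\cP Y,\Lambda Y+\cA(U)Y_x)\big|\leq C\|Y\|^2+C|\kappa_3|\,\eps\,\|Y\|_{1/2}^2\,.
\]
\end{lemma}

\subsection{Conclusion of the proof}

Constants commute with $M$, so Lemma \ref{lem:comm} applies to the entries of $\cA(U)$. Combining \eqref{Yeq}, \eqref{Garding} and the two lemmas, we get
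\begin{equation}\label{Gronwall}
\frac{d\cE}{dt}\leq C(1+K)\cE+C\eps^2+\big(Cr+C|\kappa_3|\eps-cKr\big)\|Y\|_{1/2}^2\,.
\end{equation}
Choose $K=5C/c$. If $\alpha<0$, then $\kappa_3=0$ and the last term is non-positive, also when $r_0=0$. If $\alpha>0$, then $|\kappa_3|=4$, and the last term is non-positive as soon as $\eps\leq r_0e^{-KT}$.

Since $\cE(0)\leq C\eps^2$, Gronwall's inequality gives $\|\Delta\|_{s,r(t)}\leq C'\eps$, with $C'$ independent of $\eps$ and $\delta$. For $\eps_0\leq1/(2C')$ this improves on the assumption $\|\Delta\|_{s,r}\leq1$. By continuation, the solution of \eqref{err} exists on $[0,T]$ and obeys the bound there.

Now fix $\eps$ and let $\delta\to0$. The functions $\Delta$ are bounded in $H^s$, and their time derivatives are bounded in $H^{s-2}$. A subsequence therefore converges in $C([0,T];C^2_{\rm loc})$. The limit gives a classical solution of \eqref{red}, and it satisfies \eqref{bound} by weak lower semicontinuity.

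For uniqueness, compare two solutions obeying \eqref{bound} in the same way. The second solution takes the role of $\tilde U$, we have $R=0$ and $\delta=0$, the index $s$ is replaced by $s-1\geq3$, and the radius starts from $r(T)$. After decreasing $\eps_0$ if necessary, \eqref{Gronwall} holds without the term $C\eps^2$, so the difference vanishes.

Finally, Proposition \ref{prop:frame} provides $\bq$. Its intensity is $e^{\eps\eta}=1-\eps u^0+O(\eps^2)$, and its Wronskian in $\xi$ is $\eps\rho B=\eps B^0+O(\eps^2)$. By \eqref{dict} this is \eqref{main}, and Theorem \ref{th:error} is proved.\qed

\subsection{On the analyticity assumption}

The different hypothesis for $\alpha>0$ reflects a property of \eqref{DNLS} itself. For $\sigma=-1$ and $0<c<1$, this equation has the plane wave solution
\[
\bq=\big(1,\ c\,e^{i(\xi/2-\omega\tau)}\big)^T\,,\qquad \omega=\tfrac14+\tfrac12\rho_0\,,\qquad \rho_0=1-c^2\,,
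\]
which tends to the constant background in every periodic Sobolev norm as $c\to0$. Factor out the phases and linearise. The perturbation $f\in\mathbb C^2$ obeys $f_\tau=if_{\xi\xi}-Jf_\xi+\dots$, where
\[
J=\rho_0\mathbf 1+\begin{pmatrix}1&-c\\ c&1-c^2\end{pmatrix}.
\]
The omitted terms have constant coefficients, and are either of order zero or multiples of $f^*_\xi$. At large wave number $k$ they shift the eigenvalues only by $O(1)$, because the branches of $f$ and $f^*$ are $2k^2$ apart. The eigenvalues of $J$ have imaginary parts $\pm c\sqrt{1-c^2/4}$, so the growth rate is $c\sqrt{1-c^2/4}\,|k|+O(1)$. The linearised problem is therefore ill-posed in Sobolev spaces at solutions arbitrarily close to the background.

\section{Conclusions}

We have derived the YON model, for all $\alpha\neq0$ and all $\beta$, from the coupled DNLS equations. Together with the known derivations of the YO case $\alpha=0$, this settles the problem raised in \cite{source}. The case $\alpha<0$ comes from the optical model with $\sigma=1$, and the case $\alpha>0$ from its integrable counterpart with mixed signs. The constant $\beta$ fixes the level of the background intensity. The reduction differs from the usual expansion in harmonics in one respect: the short wave amplitude measures the rate of change of the polarisation, rather than the size of a small harmonic.

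The periodic and solitary waves of \cite{source} are more than approximations in this setting. Each of them is the exact profile of a solution of \eqref{DNLS}, for all times and all small $\eps$. General regular solutions of the YON model describe the DNLS dynamics with an error of order $\eps^2$, against a signal of order $\eps$, on times of order $\eps^{-2}$.

Some cases lie outside Theorem \ref{th:error}. Its initial data contain no fast long wave at leading order. On the line it requires $S$ to decay, so that dark solitons are covered by Theorem \ref{th:waves} only. It also says nothing about the stability of the waves on longer times.

\appendix
\section{Appendix: Proofs of the two estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
Let $M(k)=\langle k\rangle^se^{r\langle k\rangle}$. The Fourier transform of $[M,g]f_x$ is, up to a constant, the integral (or sum) over $l$ of $\big(M(k)-M(l)\big)\,l\,\hat g(k-l)\hat f(l)$. If $|k-l|\geq|l|/2$, then $|k|,|l|\leq3|k-l|$ and
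\[
|M(k)-M(l)|\,|l|\leq C\,M(k-l)\,|l|\,e^{r\langle l\rangle}\,.
\]
If $|k-l|<|l|/2$, then $\langle k\rangle$ and $\langle l\rangle$ are comparable. The mean value theorem and the bound $|M'(k)|\leq(s/\langle k\rangle+r)M(k)$ give
\[
|M(k)-M(l)|\,|l|\leq C\,|k-l|\,e^{r|k-l|}\left(1+r\langle k\rangle^{1/2}\langle l\rangle^{1/2}\right)M(l)\,.
\]
Since $s>3/2$, the $L^1$ norm of $|k|e^{r\langle k\rangle}\hat g(k)$ is at most $C\|g\|_{s,r}$, and likewise for $f$. The claim follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By density we may assume that $Y$ is smooth. The components of $\Lambda Y+\cA(U)Y_x$ are
\begin{align*}
\dot h&=-\frac2\eps v_x-\Big(\frac{2\rho}\eps+2u+p\Big)h_x\,,\\
\dot v&=w_{xx}+2aw_x-(2u+p)v_x-\rho uh_x-4\sigma\re(B^*b_x)\,,\\
\dot b&=ib_{xx}+(2ia+2u-p)b_x+B(4iw_x-\rho h_x)\,,\\
\dot w&=-(v+h)_{xx}-(2u+3p)w_x-a(2v_x+3\rho h_x)\,.
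\end{align*}
Let $\dot\Gamma$ and $\dot Z=\dot b+B\dot\Gamma$ be formed from these as $\Gamma$ and $Z$ are formed from $Y$, and put $m=v+\frac12\rho h$. We must estimate
\begin{equation}\label{total}
\int\rho\left[w\dot w+m\dot v+\tfrac12\rho\big(v+(\rho+\eps u)h\big)\dot h+\re(Z^*\dot Z)\right]dx\,.
\end{equation}

We write $\simeq$ for equality of integrals up to the right-hand side of the lemma. We write $\equiv$ for equality of functions up to terms of two kinds: those bounded in $L^2$ by $C\|Y\|$, and those of the form $\eps\kappa_3gY_x$ with $g$ bounded in $W^{1,\infty}$. Terms of either kind, integrated against $Y$ or $Z$ with a coefficient bounded in $W^{1,\infty}$, are $\simeq0$. We use three facts.
\begin{enumerate}
\item[(i)] If $g$ is real and $g_x$ is bounded, then $\re\int gf^*f_x\simeq0$ whenever $\|f\|\leq C\|Y\|$.
\item[(ii)] We have $\rho_x=2a\rho=\eps\rho\eta_x$. Hence $\rho(f_{xx}+2af_x)=(\rho f_x)_x$, and $\rho_x/\eps$ is bounded.
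\item[(iii)] Since $\eps h_x=2w$, the functions $ah_x$, $\rho_xh_x$ and $(\rho-1)h_x$ are $\equiv0$. In particular $m_x\equiv v_x+\frac12\rho h_x$.
\end{enumerate}

\emph{Dispersive terms of the long wave.} By (i)--(iii),
\[
\int\rho w\dot w\simeq-\int w(\rho v_x)_x-\frac2\eps\int\rho ww_x\simeq-\int w(\rho v_x)_x\,.
\]
The first two terms of $\dot v$ contribute
\[
\int m(\rho w_x)_x=\int v(\rho w_x)_x-\frac1\eps\int\rho^2ww_x-\frac12\int\rho\rho_xhw_x\simeq\int v(\rho w_x)_x\,,
\]
where the last integral is handled by one more integration by parts and (iii). These two contributions cancel.

\emph{Transport terms of the long wave.} The third and fourth terms of $\dot v$, together with $\dot h$, contribute
\[
-\int\big(g_{11}hh_x+g_{12}hv_x+g_{21}vh_x+g_{22}vv_x\big)\,.
\]
Each $g_{ij}$ is a constant multiple of $1/\eps$ plus a function bounded in $W^{1,\infty}$, because $\rho/\eps=1/\eps+p$. The mixed coefficients are
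\[
g_{12}=\frac{\rho^2}2(2u+p)+\frac{\rho^2}\eps(\rho+\eps u)\,,\qquad
g_{21}=\rho^2u+\frac{\rho^2}2\Big(\frac{2\rho}\eps+2u+p\Big)\,,
\]
and they are equal. After an integration by parts the whole contribution is $\simeq0$.

\emph{Coupling terms.} We have $\Gamma_x=2\kappa_1w+i\kappa_2(v-\jD^{-2}v)+\eps\kappa_3(v-iw)_x\equiv0$. Hence $b_x\equiv Z_x$, and the last term of $\dot v$ contributes
\begin{equation}\label{c1}
-4\sigma\int\rho\,m\re(B^*Z_x)\,.
\end{equation}
Substituting $b=Z-B\Gamma$ in $\dot b$ gives
\[
\dot Z\equiv iZ_{xx}+(2ia+2u-p)Z_x+B\big(4iw_x-\rho h_x+\dot\Gamma-i\Gamma_{xx}\big)\,.
\]
The operator $N$ gains one derivative, and the three parts of $\Gamma$ give
\begin{align*}
\eps(\dot h-ih_{xx})&\equiv-2v_x-2\rho h_x-2iw_x\,,\\
iN\dot v+Nv_{xx}&\equiv iw_x+v_x\,,\\
\eps\kappa_3\left[\dot v-i\dot w-i(v-iw)_{xx}\right]&\equiv i\eps\kappa_3h_{xx}=2i\kappa_3w_x\,.
\end{align*}
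Therefore
\[
4iw_x-\rho h_x+\dot\Gamma-i\Gamma_{xx}\equiv(\kappa_2-2\kappa_1)v_x-(1+2\kappa_1)\rho h_x+i(4+\kappa_2-2\kappa_1+2\kappa_3)w_x\,.
\]
With the values \eqref{kappa}, the coefficient of $w_x$ vanishes and the right-hand side is $-4\sigma(v_x+\frac12\rho h_x)\equiv-4\sigma m_x$. By (ii), $\re\int i\rho Z^*(Z_{xx}+2aZ_x)=0$. By (i), $\re\int\rho(2u-p)Z^*Z_x\simeq0$. We are left with
\begin{equation}\label{c2}
\int\rho\re(Z^*\dot Z)\simeq-4\sigma\int\rho\,m_x\re(B^*Z)\,.
\end{equation}
The sum of \eqref{c1} and \eqref{c2} is $4\sigma\int m\re\big((\rho B^*)_xZ\big)\simeq0$. This accounts for every term in \eqref{total}.
\end{proof}

\end{document}
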